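\documentclass[a4paper,fleqn]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[mathscr]{eucal}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\setlist[enumerate]{label={\rm(\roman*)}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\FL}{\mathscr{F}\ell}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\lm}{\lambda}
\newcommand{\sg}{\sigma}
\newcommand{\om}{\omega}
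\newcommand{\gm}{\gamma}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\n}{\lVert}{\rVert}
\DeclarePairedDelimiter{\w}{\langle}{\rangle}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\arcosh}{arcosh}
\DeclareMathOperator{\sgn}{sgn}

\title{On the exact range of wellposedness of the periodic KdV equation in Fourier Lebesgue spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the KdV equation is globally wellposed on the Fourier Lebesgue space $\FL_0^{s,p}(\T,\R)$, $s\in\R$, $1\le p\le\infty$, if and only if this space embeds into $H^{-1}$. If it does, solutions obey a bound which is uniform in time and linear in the norm of the data, the Birkhoff map is a global real analytic diffeomorphism, and the solution map is real analytic precisely when $s\ge-1/2$. This includes the pseudomeasures with their norm topology. If it does not, smooth solutions pass arbitrarily close to any prescribed smooth states at any finite set of times.
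\end{abstract}

\section{Introduction}

We study the Cauchy problem for the Korteweg-de Vries equation
\begin{equation}\label{kdv}
 \partial_t u=-\partial_x^3u+6u\partial_xu,\qquad x\in\T=\R/\Z,\quad t\in\R,
\end{equation}
in the Fourier Lebesgue spaces $\FL_0^{s,p}$, $s\in\R$, $1\le p\le\infty$. They consist of the real distributions $q=\sum_{n\ne0}q_n\e^{2\pi\ii nx}$ with
\[
 \n{q}_{s,p}\coloneqq\n{(\w n^sq_n)_{n\in\Z}}_{\ell^p}<\infty,\qquad \w n\coloneqq1+\abs n.
\]
Extending work of Bourgain \cite{Bou} on measures, Kappeler and Molnar \cite{KM} proved that for $-1/2<s\le0$ the solutions with data in $\FL_0^{s,\infty}$ stay bounded in this space, and that the solution map is weak* continuous on bounded invariant sets. Our aim is to settle the question of wellposedness for every pair $(s,p)$.

By \cite{KT}, the flow of \eqref{kdv} on smooth functions extends to a continuous map $\Sc\colon\R\times H_0^{-1}\to H_0^{-1}$, where $H_0^s=\FL_0^{s,2}$. By the solution with initial data $q$ we mean the curve $\Sc(\cdot,q)$. We call $(s,p)$ \emph{admissible} if $\FL_0^{s,p}\subset H_0^{-1}$, that is, if
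\[
 1\le p\le2,\quad s\ge-1\qquad\text{or}\qquad 2<p\le\infty,\quad s>-\tfrac12-\tfrac1p.
\]
Let $\mathcal C_T^{s,p}$ be the Banach space, with the supremum norm, of the bounded curves $[-T,T]\to\FL_0^{s,p}$ which are norm continuous if $p<\infty$ and weak* continuous if $p=\infty$.

\begin{thm}\label{thm:wp}
Let $(s,p)$ be admissible and $T>0$.
\begin{enumerate}
\item For any $R>0$ there is $C=C(s,p,R)$ such that all $q\in\FL_0^{s,p}$ with $\n q_{-1,2}\le R$ satisfy
\[
 \sup_{t\in\R}\n{\Sc(t,q)}_{s,p}\le C\n q_{s,p}.
\]
\item The solution map $\Sc\colon\FL_0^{s,p}\to\mathcal C_T^{s,p}$ is continuous. If $p=\infty$, then in addition $(t,q)\mapsto\Sc(t,q)$ is weak* continuous on bounded sets.
\item If $s\ge-1/2$, then $\Sc\colon\FL_0^{s,p}\to\mathcal C_T^{s,p}$ is real analytic. If $s<-1/2$ and $t\ne0$, then $\Sc(t,\cdot)$ is not uniformly continuous on any nonempty open subset of $\FL_0^{s,p}$.
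\end{enumerate}
\end{thm}

\begin{rem}\label{rem:time}
For $p=\infty$ the dependence on the data is thus analytic in norm for all $s>-1/2$. The weak* topology is needed only for the dependence on time: $t\mapsto\Sc(t,q)$ is norm continuous if and only if $\w n^sq_n\to0$.
\end{rem}

For all other pairs, the values of a solution at different times can be prescribed independently, up to an arbitrarily small error.

\begin{thm}\label{thm:ip}
Suppose that $(s,p)$ is not admissible. For any distinct times $t_1,\dots,t_m\in\R$, any real functions $r_1,\dots,r_m\in C^\infty(\T)$ of mean zero, and any $\ep>0$, there is a smooth solution $u$ of \eqref{kdv} of mean zero such that
\[
 \n{u(t_j)-r_j}_{s,p}<\ep,\qquad 1\le j\le m.
\]
\end{thm}

\begin{rem}
Take $t_1=0$ and $t_2=t\ne0$. It follows that for every $n\ne0$, the $n$th Fourier coefficient of $\Sc(t,\cdot)$ is unbounded on the smooth data in any $\n\cdot_{s,p}$-ball around any smooth function. Hence $\Sc(t,\cdot)$ has no continuous extension to $\FL_0^{s,p}$, even with values in the distributions. In particular, the weak* wellposedness of \cite{KM} fails at the endpoint $s=-1/2$.
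\end{rem}

\emph{Method of proof.}
Both theorems are proved in the Birkhoff coordinates $\Phi\colon H_0^{-1}\to\ell_0^{-1/2,2}$ of \cite{KP,KMT}, in which the flow is a rotation. In \cite{KM} the restriction of $\Phi$ to $\FL_0^{s,\infty}$, $-1/2<s\le0$, is shown to be an analytic bijection, and a diffeomorphism near the origin. We prove the following.

\begin{thm}\label{thm:bhf}
For every admissible $(s,p)$, the map $\Phi\colon\FL_0^{s,p}\to\ell_0^{s+1/2,p}$ is a real analytic diffeomorphism. If $s>-1$, then $\Phi$ and $\Phi^{-1}$ are bounded on bounded sets.
\end{thm}

Following \cite{Kor,KTr}, we use the Miura map to replace the Hill operator by a Dirac operator with an $L^2$ potential. To the latter we apply the Lyapunov-Schmidt reduction and the adapted Fourier coefficients of \cite{KMi,DM,Po}; see also \cite{Mol}. We add two ingredients. The first is a majorant for the reduced problem by a positive matrix which is small on all the relevant weighted $\ell^p$ spaces, under a condition that involves no weight. The second is that the $n$th adapted Fourier coefficient and the $n$th Birkhoff coordinate have the same real zero set. This makes them comparable on a complex neighborhood, so that no estimates of Dirichlet eigenvalues are needed.

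For Theorem~\ref{thm:ip} we write $u=v_x+v^2-\int_\T v^2$. Outside the admissible range $v_x$ can be small while $v^2$ is not. The Miura map was used to prove illposedness by Molinet \cite{Mo}, and the creation of low modes by the square of a fast oscillation is the mechanism in Carles \cite{Ca}. To prescribe $v^2$ at several times, we prove asymptotics for finite gap solutions which are uniform in the size of $\n v_{L^2}$.

\emph{Related results.}
On $H_0^s$, equation \eqref{kdv} is analytically wellposed for $s\ge-1/2$ \cite{CKSTT} and wellposed for $s\ge-1$ \cite{KT,KV}. See \cite{KVZ} for a priori bounds and \cite{CCT,KM2} for the failure of uniform continuity. For $-1/2\le s\le0$ and $2\le p<\infty$, global Birkhoff coordinates and wellposedness were obtained in \cite{KMMT,KM2}. For $p=1$ and integer $s\ge0$ they were obtained in \cite{KM}. The mKdV equation is treated by related methods in \cite{KM3}. For $p=2$ and $s<-1$, Molinet \cite{Mo} showed that the solution map is discontinuous at every smooth function, and Carles \cite{Ca} proved norm inflation at the origin along a sequence of times tending to zero. On the line, Chapouto, Correia, and Ramos \cite{CCR} recently proved for $p\ge2$ local wellposedness if $s>\max(-\frac12-\frac1p,-1+\frac1{2p})$ and illposedness if $s<-\frac12-\frac1p$. These results do not cover the borderline $s=-\frac12-\frac1p$, $p>2$, which is the hardest case of Theorem~\ref{thm:ip}. We know of no earlier result like Theorem~\ref{thm:ip}, even for $p=2$.

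\emph{Notation.}
We write $\ell^{s,p}$ for the complex sequences on $\Z$ with $\n z_{s,p}<\infty$, $\ell_{0,\C}^{s,p}$ for those with $z_0=0$, and $\ell_0^{s,p}$ for those which in addition are \emph{real}, meaning $z_{-n}=\overline{z_n}$. Distributions are identified with their sequences of Fourier coefficients, and the subscript $\C$ denotes complexification. Thus $\n v_p\coloneqq\n v_{0,p}$ is always the $\ell^p$ norm of the coefficients. Norms may take the value $\infty$. Inequalities between sequences are meant termwise, and $\one_\Gc$ is the indicator function of $\Gc\subset\Z$.

\section{Spectral theory}\label{s:spec}

We recall some facts from \cite{KMT,Kor,KTr}. For $q\in H_0^{-1}$, the operator $L(q)=-\partial_x^2+q$ on $\R/2\Z$ is selfadjoint, with eigenvalues
\[
 \lm_0<\lm_1^-\le\lm_1^+<\lm_2^-\le\lm_2^+<\dotsb
\]
that depend continuously on $q$. The eigenfunctions of $\lm_n^\pm$ satisfy $f(x+1)=(-1)^nf(x)$. The eigenvalues determine the discriminant $\Delta(\lm)$, the trace of the monodromy matrix. We put $\gm_n=\lm_n^+-\lm_n^-$ and denote by $\Iso(q)$ the set of potentials in $H_0^{-1}$ with the same eigenvalues as $q$.

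\begin{thm}\label{thm:iso}
Let $(s,p)$ be admissible. Then $\n{\tilde q}_{s,p}\le C\n q_{s,p}$ for all $q\in\FL_0^{s,p}$ and $\tilde q\in\Iso(q)$, where $C$ depends only on $s$, $p$, and an upper bound for $\n q_{-1,2}$.
\end{thm}

This section contains the proof of this theorem and the construction of adapted Fourier coefficients near any potential in $H_0^{-1}$.

\subsection{Setup}

By \cite{Kor,KTr} the Miura map
\[
 M\colon L_0^2\to H_0^{-1},\qquad M(v)=v_x+v^2-\int_\T v^2\,\dd x,
\]
is a real analytic diffeomorphism. For $q=M(v)$ one has $\lm_0=-\n v_2^2$ and $L(q)-\lm_0=(-\partial_x-v)(\partial_x-v)$. To any $v\in L_{0,\C}^2$ we associate the even sequence
\[
 V_k\coloneqq\max(\abs{v_k},\abs{v_{-k}}),\qquad \n v_{\sg,p}\le\n V_{\sg,p}\le2\n v_{\sg,p}.
\]

\begin{lem}\label{miura}
Let $(s,p)$ be admissible and $\sg=s+1$. For $v\in L_{0,\C}^2$ with $\n v_2\le R$ and $q=M(v)$,
\[
 \n q_{s,p}\le C\n v_{\sg,p},\qquad \n v_{\sg,p}\le C(\n q_{s,p}+\n v_2),\qquad C=C(s,p,R).
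\]
If $v$ is real, then $\n v_2^2\le2\n q_{-1,2}^2+8\n q_{-1,2}^4$.
\end{lem}

\begin{proof}
For $n\ne0$ put $(Bx)_n=\abs n^{-1}\sum_{\abs k\ge\abs n/2}V_{n-k}x_k$. Then $\abs{q_n/(2\pi\ii n)-v_n}\le(BV)_n$. Let $\mathcal D=\{N\le\abs n<2N\}$ and $x^N=\abs x\one_{\{\abs k\ge N/2\}}$. If $p\le2$, let $1/r=1/p-1/2$. By the inequalities of H\"older and Young,
\[
 \n{\one_{\mathcal D}Bx}_p\le CN^{-1/2}\n{V*x^N}_r\le CN^{-1/2}\n{x^N}_p\le CN^{-1/2-\sg}\n x_{\sg,p}.
\]
If $p>2$, then $\sg>1/2-1/p$ and
\[
 \n{\one_{\mathcal D}Bx}_p\le CN^{1/p-1}\n{x^N}_2\le CN^{-1/2-\sg}\n x_{\sg,p}.
\]
Summing over dyadic blocks, we see that $\one_{\{\abs n\ge N\}}B$ has norm at most $CN^{-1/2}$ on $\ell^{\sg,p}$, and likewise on $\ell^2$. The case $N=1$ gives the first estimate. The second follows for large $N$ from Lemma~\ref{neumann} and
\[
 V_n\le\one_{\{\abs n<N\}}\n v_2+\frac{\abs{q_n}+\abs{q_{-n}}}{\w n}+\one_{\{\abs n\ge N\}}(BV)_n.
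\]
For real $v$ write $q=Q_x$ with $\n Q_2\le\n q_{-1,2}$, and let $f$ be the $L^2$-normalized real ground state. Since $\sup f^2\le1+2\n{f_x}_2$,
\[
 \n v_2^2=2\int_\T Qff_x\,\dd x-\n{f_x}_2^2\le2\n Q_2^2(1+2\n{f_x}_2)-\tfrac12\n{f_x}_2^2\le2\n Q_2^2+8\n Q_2^4.\qedhere
\]
\end{proof}

Let $v$ be real, $n\ge1$, and $\xi=\pi n+\mu\ne0$. Given $f$, define $\phi,\psi$ by
\[
 \e^{\ii\pi nx}\phi=f-\ii\xi^{-1}(f_x-vf),\qquad \e^{-\ii\pi nx}\psi=f+\ii\xi^{-1}(f_x-vf).
\]
Then $2f=\e^{\ii\pi nx}\phi+\e^{-\ii\pi nx}\psi$, and the equation $L(q)f=(\lm_0+\xi^2)f$ is equivalent to the Dirac system
\begin{equation}\label{dirac}
 \phi_x=\ii\mu\phi+v\e^{-2\pi\ii nx}\psi,\qquad \psi_x=-\ii\mu\psi+v\e^{2\pi\ii nx}\phi.
\end{equation}
The condition $f(x+1)=(-1)^nf(x)$ means that $\phi$ and $\psi$ are $1$-periodic. We consider \eqref{dirac} for complex $v$ as well. Write $\phi=\sum\phi_j\e^{2\pi\ii jx}$, $\psi=\sum\psi_j\e^{-2\pi\ii jx}$, and $y=(\phi_j,\psi_j)_{j\in\Z}$. The periodic $H^1$ solutions of \eqref{dirac} are the solutions $y\in\ell^1\times\ell^1$ of
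\[
 (\mu-2\pi j)y_j=(Hy)_j,\qquad H=\begin{pmatrix}0&H^+\\H^-&0\end{pmatrix},\qquad H_{jk}^\pm=\pm\ii v_{\pm(n+j+k)}.
\]
Let $\Pi$ be the projection onto the two components with $j=0$. For $\abs\mu\le\pi$, let $D$ be the diagonal matrix with $D_0=0$ and $D_j=(\mu-2\pi j)^{-1}$ for $j\ne0$, so that $\abs{D_j}\le\w j^{-1}$. With $T_n=DH$ the system becomes
\begin{equation}\label{PQ}
 y=\Pi y+T_ny,\qquad \mu\Pi y=\Pi Hy.
\end{equation}

\subsection{Reduction}

Fix $R\ge1$ and let $v\in L_{0,\C}^2$ satisfy $\n V_3\le R$. In this subsection constants depend only on $R$, unless indicated otherwise. It matters in Section~\ref{s:ip} that they do not depend on $\n v_2$. The size of $v$ near the frequency $n\in\Z$ is measured by
\[
 \rho_n=\rho_n(v)\coloneqq\sup_{k\in\Z}\frac{V_k}{\w{k-n}},\qquad \ep_n\coloneqq\rho_n^{1/12}.
\]
Note that $\rho_n=\rho_{-n}$ is a seminorm, $\rho_n\le\n v_\infty$, and $\sum_n\rho_n^2\le3\n V_2^2$. We assume $\rho_n\le\delta_0$, where $\delta_0=\delta_0(R)\le1$ is small enough for all the arguments of this subsection.

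On $\ell^1\times\ell^1$, H\"older's inequality gives $\n{T_n}\le C$. Lemma~\ref{holder} gives
\[
 \n{T_n\Pi}\le\sum_{j}\frac{V_{n+j}}{\w j}\le C\ep_n,\qquad
 \n{T_n^2}\le\sup_k\sum_{j_1,j_2}\frac{V_{n+j_1+j_2}V_{n+j_2+k}}{\w{j_1}\w{j_2}}\le C\ep_n.
\]
So $(\Id-T_n)^{-1}=(\Id+T_n)(\Id-T_n^2)^{-1}$ exists, and
\begin{equation}\label{efn}
 \n{(\Id-T_n)^{-1}\Pi-\Pi}=\n{(\Id-T_n)^{-1}T_n\Pi}\le C\ep_n.
\end{equation}
Hence $\Pi$ maps the space of solutions of \eqref{PQ} isomorphically onto the kernel of the $2\times2$ matrix
\begin{equation}\label{matrix}
 \mu-\sum_{m\ge0}\Pi H(DH)^m\Pi=\begin{pmatrix}\mu-a_n&-b_n\\-b_{-n}&\mu-a_n\end{pmatrix}.
\end{equation}
The odd $m$ contribute to the diagonal and the even $m$ to $b_{\pm n}$. The diagonal entries agree by transposition, because $H^\pm$ and $D$ are symmetric. The functions $a_n$ and $b_{\pm n}$ are analytic in $(\mu,v)$. By \eqref{efn} they are $O(\ep_n)$, and by Cauchy's estimate so are their $\mu$-derivatives for $\abs\mu\le1$. By the contraction principle, the equation $\mu=a_n(\mu)$ therefore has a unique solution $\alpha_n$ in the unit disc, and $\alpha_n$ is analytic in $v$. If $v$ and $\mu$ are real, then $H^-=\overline{H^+}$ and $D$ is real, so that $a_n$ and $\alpha_n$ are real and $b_{-n}=\overline{b_n}$.

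The following lemma is our main estimate.

\begin{lem}\label{majorant}
There is a matrix $A=A_v$ with entries $A(n,k)=A(-n,-k)\in[0,\infty]$, $n,k\in\Z$, such that the following holds.
\begin{enumerate}
\item If $n\ge1$, $\rho_n\le\delta_0$, and $\abs\mu\le\pi$, then $\abs{b_{\pm n}(\mu)\mp\ii v_{\pm n}}\le(AV)_n$.
\item Let $\Gc\subset\Z$ and $\rho_n\le\delta\le\delta_0$ for all $n\in\Gc$. For $\sg\ge-1/12$ and $1\le p\le\infty$, the norm of $\one_\Gc A$ on $\ell^{\sg,p}$ is at most $C_\sg\delta^{1/6}$, where $C_\sg$ is nondecreasing in $\sg$.
\end{enumerate}
\end{lem}

\begin{proof}
For even $m\ge2$ and $\mathbf j=(j_1,\dots,j_m)\in\Z^m$, put $j_0=j_{m+1}=0$ and $k_l=n+j_l+j_{l+1}$ for $0\le l\le m$. The $m$th term of the series for $b_{\pm n}$ is bounded by
\[
 \sum_{\mathbf j}\frac{V_{k_0}\dotsm V_{k_m}}{\w{j_1}\dotsm\w{j_m}}.
\]
Since $m$ is even,
\begin{equation}\label{alt}
 k_0-k_1+\dotsb+k_m=n,
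\end{equation}
and so $\abs n\le(m+1)\abs{k_i}$ for some $i$. Thus (i) holds with $A=\sum_{m=2,4,\dots}\sum_{i=0}^mA^{m,i}$, where
\[
 A^{m,i}(n,k)=\one_{\{\abs n\le(m+1)\abs k\}}\sum_{\mathbf j\,:\,k_i=k}\frac{\prod_{l\ne i}V_{k_l}}{\w{j_1}\dotsm\w{j_m}}.
\]

We apply Schur's test to the matrix $\one_\Gc(n)\w n^\sg A^{m,i}(n,k)\w k^{-\sg}$. In each of its terms,
\[
 \w n^\sg\w k^{-\sg}\le(m+1)^{\max(\sg,0)}\big(\w{j_1}\dotsm\w{j_m}\big)^{1/12}.
\]
For $\sg\ge0$ this follows from $\abs n\le(m+1)\abs k$, and for $\sg<0$ from $k-n=j_i+j_{i+1}$. Now fix either $n$ or $k$. The other one is then a function of $\mathbf j$, and the corresponding row or column sum is at most
\[
 (m+1)^{\max(\sg,0)}\sum_{\mathbf j}W(\mathbf j)\prod_{l=1}^m\w{j_l}^{-11/12},\qquad W(\mathbf j)=\one_\Gc(n)\prod_{l\ne i}V_{k_l}.
\]
In both cases the map $\mathbf j\mapsto(k_l)_{l\ne i}$ is injective. Indeed, \eqref{alt} determines the missing one of $n$ and $k_i$, and then $j_1,j_2,\dots$ are found recursively. Hence $\n W_{\ell^3}\le R^m$. For $n\in\Gc$ we also have $V_{k_l}\le\delta\w{j_l}\w{j_{l+1}}$, so that $W\le\delta^m\prod_l\w{j_l}^2$. By Lemma~\ref{holder}, the norm of $\one_\Gc A$ is at most
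\[
 \sum_{m\ge2}(m+1)^{1+\max(\sg,0)}\big(cR^{11/12}\delta^{1/12}\big)^m.
\]
This proves (ii), provided $cR^{11/12}\delta_0^{1/12}\le1/2$.
\end{proof}

For real $v$ and $q=M(v)$ we put $\xi_n^\pm=(\lm_n^\pm-\lm_0)^{1/2}$ and $g_n=g_{-n}=\xi_n^+-\xi_n^-$, $n\ge1$.

\begin{lem}\label{gaps}
Let $v$ be real, $n\ge1$, and $\rho_n\le\delta_0$. Then $\xi_n^\pm=\pi n+\mu^\pm$, where
\begin{equation}\label{mupm}
 \mu^\pm=a_n(\mu^\pm)\pm\abs{b_n(\mu^\pm)},\qquad \abs{\mu^\pm}\le C\ep_n<1.
\end{equation}
Moreover, $g_n=2\abs{b_n(\mu^-)}(1+O(\ep_n))$ and
\begin{equation}\label{gV}
 V_n\le g_n+(AV)_n,\qquad g_n\le3V_n+3(AV)_n.
\end{equation}
Finally, $\gm_n=0$ if and only if $b_n(\alpha_n)=0$.
\end{lem}

\begin{proof}
For $\mu\in[-\pi,\pi]$, the matrix \eqref{matrix} is singular if and only if $\mu=a_n(\mu)\pm\abs{b_n(\mu)}$. The right hand side is $O(\ep_n)$ and has Lipschitz constant $O(\ep_n)$ on $[-1,1]$. So for each sign there is exactly one solution $\mu^\pm$, and
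\[
 \mu^+-\mu^-=2\abs{b_n(\mu^-)}+O(\ep_n\abs{\mu^+-\mu^-}).
\]
In particular $\mu^+\ge\mu^-$. The kernel at $\mu^\pm$ is two dimensional if and only if $\mu^+=\mu^-$, and this happens if and only if $b_n(\alpha_n)=0$.

The same applies to $\tau v$ for $0\le\tau\le1$. The continuous functions $\tau\mapsto\xi_n^\pm(\tau v)-\pi n$ vanish at $\tau=0$, and by the above their moduli never lie in $[1,\pi]$. Hence $\xi_n^\pm-\pi n\in\{\mu^-,\mu^+\}$, and comparing multiplicities gives $\xi_n^\pm=\pi n+\mu^\pm$. For small $\delta_0$ we have $\abs{b_n(\mu^-)}\le g_n\le3\abs{b_n(\mu^-)}$, so \eqref{gV} follows from Lemma~\ref{majorant}~(i).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:iso}}

We first show that smallness of $\rho_n$ carries over to the whole isospectral set.

\begin{lem}\label{transfer}
For any $R,\delta>0$ there is $0<\delta'\le\delta$ with the following property. If $v,\tilde v\in L_0^2$, $\n v_2\le R$, $M(\tilde v)\in\Iso(M(v))$, $n\ge1$, and $\rho_n(v)\le\delta'$, then $\rho_n(\tilde v)\le\delta$.
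\end{lem}

\begin{proof}
Otherwise there are such $v^i,\tilde v^i,n_i$ with $\rho_{n_i}(v^i)\to0$ and $\rho_{n_i}(\tilde v^i)>\delta$. Since $\lm_0$ determines the $L^2$ norm, $\n{\tilde v^i}_2=\n{v^i}_2\le R$. The functions $w^i=v^i\e^{-2\pi\ii n_ix}$ tend weakly to zero in $L^2$. Each $\tilde w^i=\tilde v^i\e^{-2\pi\ii n_ix}$ has a Fourier coefficient of modulus greater than $\delta$ at some index $k$ with $\w k\le R/\delta$. So along a subsequence $\tilde w^i$ tends weakly to some $\tilde w\ne0$.

Let $\Delta_w(\mu)$ be the trace of the monodromy matrix of $\phi_x=\ii\mu\phi+w\psi$, $\psi_x=-\ii\mu\psi+\bar w\phi$. By \eqref{dirac}, $\Delta_{w^i}(\mu)$ and $\Delta_{\tilde w^i}(\mu)$ both equal $(-1)^{n_i}\Delta(\lm_0+(\pi n_i+\mu)^2)$. For fixed $\mu$ the fundamental matrices are bounded in $H^1[0,1]$, hence relatively compact in $C[0,1]$, and we may pass to the weak limit in the equations. It follows that $\Delta_{\tilde w}=\Delta_0$. But $\Delta_w$ determines $\n w_2$ \cite{GK}. Hence $\tilde w=0$, a contradiction.
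\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
Let $q=M(v)$, $\tilde q=M(\tilde v)$, and $\sg=s+1\ge0$. By Lemma~\ref{miura}, $\n{\tilde v}_2=\n v_2\le C\n q_{s,p}$, and $\n v_2\le R$ with $R\ge1$ depending only on the bound for $\n q_{-1,2}$. By the same lemma it suffices to show that $\n{\tilde v}_{\sg,p}\le C\n v_{\sg,p}$.

Choose $\delta\le\delta_0(R)$ with $C_\sg\delta^{1/6}\le1/2$, and take $\delta'$ from Lemma~\ref{transfer}. Split $\Z\setminus\{0\}$ into $\Gc=\{\rho_n(v)\le\delta'\}$ and its complement $\mathcal E$. On $\Gc$, \eqref{gV} holds for $v$ and for $\tilde v$ with the same $g_n$. Thus
\[
 \tilde V\le R\one_{\mathcal E}+3V+3\cdot\one_\Gc A_vV+\one_\Gc A_{\tilde v}\tilde V,
\]
and Lemma~\ref{neumann} gives $\n{\tilde v}_{\sg,p}\le2R\n{\one_{\mathcal E}}_{\sg,p}+9\n v_{\sg,p}$. The set $\mathcal E$ has at most $3(R/\delta')^2$ elements. For $n\in\mathcal E$ there is $k$ with $\delta'\w{k-n}<V_k\le R$, and so
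\[
 \w n^\sg\le(R/\delta')^\sg\w k^\sg\le(R/\delta')^\sg\n v_{\sg,p}/\delta'.
\]
Hence $\n{\one_{\mathcal E}}_{\sg,p}\le C\n v_{\sg,p}$.
\end{proof}

\subsection{Adapted Fourier coefficients}

\begin{prop}\label{adapted}
Let $\sg\ge0$, $1\le p\le\infty$, and $v^0\in L_0^2$. There are $N\ge1$ and a biholomorphic map $\Omega$ from a neighborhood of $v^0$ in $L_{0,\C}^2$ onto an open subset of $\ell_{0,\C}^2$ such that
\begin{enumerate}
\item $\Omega(v)$ is real if and only if $v$ is real;
\item for real $v$ and $n\ge N$, $\Omega(v)_n=0$ if and only if $\gm_n(M(v))=0$;
\item $\frac14\n v_{\sg,p}\le\n{\Omega(v)}_{\sg,p}\le2\n v_{\sg,p}$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $R=2\n{v^0}_2+2$, choose $\delta\le\delta_0(R)$ with $C_{\max(\sg,1)}\delta^{1/6}\le1/10$, and put $r=\delta/2$. Pick a trigonometric polynomial $v^1$ with $\n{v^1-v^0}_2\le r$. Then pick $N\ge\n{V^1}_{1,2}/r$ such that $\rho_n(v^0)\le r$ on $\Gc=\{\abs n\ge N\}$. On the ball $\n{v-v^0}_2<r$ we have $\rho_n(v)\le\delta$ for $n\in\Gc$, and we define
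\[
 \Omega(v)_{\pm n}=\begin{cases}v_{\pm n},&0\le n<N,\\ \mp\ii b_{\pm n}(\alpha_n),&n\ge N.\end{cases}
\]
By Lemma~\ref{majorant}, $\abs{\Omega(v)-v}\le\one_\Gc AV$. This gives the upper bound in (iii) and, by Lemma~\ref{neumann} applied to $V$, the lower bound. Since $\n{V-V^1}_2\le4r$, it also gives
\[
 \n{\Omega(v)-v}_2\le\n{\one_\Gc A(V-V^1)}_2+N^{-1}\n{\one_\Gc AV^1}_{1,2}\le r/2.
\]
So $\Omega$ is analytic by Lemma~\ref{analytic}, and $\n{\dd_{v^0}\Omega-\Id}\le1/2$ by Cauchy's estimate. Hence $\Omega$ is biholomorphic on a smaller ball around $v^0$. It maps real points to real points, so it commutes with conjugation, and (i) follows from its injectivity. Item (ii) is contained in Lemma~\ref{gaps}.
\end{proof}

\section{Birkhoff coordinates on $\FL_0^{s,p}$}

We now prove Theorem~\ref{thm:bhf}, starting from the following known result.

\begin{thm}[\cite{KP,KMT,KST,KT}]\label{known}
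There is a real analytic diffeomorphism $\Phi\colon H_0^{-1}\to\ell_0^{-1/2,2}$, $q\mapsto z=(z_n)_{n\in\Z}$, with the following properties.
\begin{enumerate}
\item $\Phi(H_0^s)=\ell_0^{s+1/2,2}$ for $s\ge-1$, $\Phi(0)=0$, and $\dd_0\Phi(q)=(q_n/\sqrt{2\pi\abs n})_{n\ne0}$.
\item $z_n=0$ if and only if $\gm_n=0$, and $\Phi(\Iso(q))$ is the torus $\Tc_z$ of all real $\tilde z$ with $\abs{\tilde z}=\abs z$.
\item $z_n(\Sc(t,q))=\e^{\ii\om_nt}z_n(q)$. Each frequency $\om_n=-\om_{-n}$ is real analytic on $H_0^{-1}$ and depends only on the actions $I_k=z_kz_{-k}$, $k\ge1$.
\end{enumerate}
\end{thm}

Sign conventions vary in the literature; ours are fixed by the formula for $\dd_0\Phi$. If $\Phi(q)$ is finitely supported, then $q$ is smooth and is called a \emph{finite gap potential}.

\begin{lem}\label{schwarz}
Let $F$ be an analytic map from a neighborhood of a real point $x^0$ of $\ell_{0,\C}^2$ into $\ell_{0,\C}^2$. Suppose that for all large $n$, $F_{\pm n}(x)=0$ whenever $x$ is real and $x_n=0$. Then there are $r,N,C>0$ such that
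\[
 \abs{F_{\pm n}(x)}\le C(\abs{x_n}+\abs{x_{-n}}),\qquad n\ge N,\quad x\in\ell_{0,\C}^2,\quad\n{x-x^0}_2<r.
\]
\end{lem}

\begin{proof}
Choose $r$ such that $F$ is Lipschitz on the ball of radius $2r$ around $x^0$. Let $\pi_nx$ be $x$ with the entries $\pm n$ replaced by zero. For large $n$ we have $\n{\pi_nx^0-x^0}_2<r$, so $\pi_n$ maps the ball of radius $r$ into that of radius $2r$. The analytic functions $F_{\pm n}\circ\pi_n$ vanish at the real points of the smaller ball, hence identically. Therefore $\abs{F_{\pm n}(x)}\le\n{F(x)-F(\pi_nx)}_2\le C\n{x-\pi_nx}_2$.
\end{proof}

\begin{prop}\label{compare}
Let $(s,p)$ be admissible. Every $q^0\in H_0^{-1}$ has a neighborhood in $H_{0,\C}^{-1}$ on which $\Phi$ is biholomorphic and, for some $C\ge1$,
\[
 C^{-1}(1+\n q_{s,p})\le1+\n{\Phi(q)}_{s+1/2,p}\le C(1+\n q_{s,p}).
\]
\end{prop}

\begin{proof}
Let $q^0=M(v^0)$ and $\sg=s+1$, and take $\Omega$ from Proposition~\ref{adapted}. The maps $M$ and $Z(v)=(\w n^{-1/2}z_n(M(v)))_{n\in\Z}$ are biholomorphic near $v^0$ and commute with conjugation. For real $v$ near $v^0$ and $n\ge N$, each of $Z(v)_n$ and $\Omega(v)_n$ vanishes exactly when $\gm_n=0$. So Lemma~\ref{schwarz} applies to both $Z\circ\Omega^{-1}$ and $\Omega\circ Z^{-1}$. The finitely many coordinates which it does not cover are bounded near $v^0$. Hence $1+\n{Z(v)}_{\sg,p}$ and $1+\n{\Omega(v)}_{\sg,p}$ are comparable on a complex neighborhood of $v^0$. The first equals $1+\n{\Phi(M(v))}_{s+1/2,p}$. The second is comparable to $1+\n{M(v)}_{s,p}$ by Proposition~\ref{adapted}~(iii) and Lemma~\ref{miura}.
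\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bhf}]
By Proposition~\ref{compare}, $\Phi$ restricts to a bijection $\FL_0^{s,p}\to\ell_0^{s+1/2,p}$, and both $\Phi$ and $\Phi^{-1}$ are bounded on a complex ball of these spaces around each real point. Their components are analytic, so both maps are analytic by Lemma~\ref{analytic}. If $s>-1$, the embeddings into $H_0^{-1}$ and $\ell_0^{-1/2,2}$ are compact. A bounded set is then covered by finitely many of the neighborhoods in Proposition~\ref{compare}, respectively of their images. This gives the last claim.
\end{proof}

\section{Proof of Theorem~\ref{thm:wp}}

Put $\om_n^\star=\om_n-(2\pi n)^3$. We use three properties of the map $\om^\star=(\om_n^\star)_{n\ge1}$.

\begin{thm}[{\cite[Theorems 1.2 and 3.6]{KM2}}]\label{freq}
\leavevmode
\begin{enumerate}
\item As a function of $z$, $\om^\star\colon\ell_0^{0,r}\to\ell^\infty$ is real analytic for $2\le r<\infty$.
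\item As a function of the actions, $\om^\star$ is analytic on a complex neighborhood of the positive quadrant of $\ell^{-1,1}(\mathbb N)$, with values in $\ell^{-1,2}(\mathbb N)$.
\item For $-1<s<-1/2$ and $I\ge0$ in $\ell^{2s+1,1}(\mathbb N)$, the operator $\dd_I\om^\star+6\,\Id$ is compact on this space.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:wp}]
(i) follows from Theorem~\ref{thm:iso}, since $\Sc(t,q)\in\Iso(q)$.

(ii) Write $\mathcal R(t,z)=(\e^{\ii\om_n(z)t}z_n)_{n\in\Z}$, so that $\Sc(t,q)=\Phi^{-1}(\mathcal R(t,\Phi(q)))$. Each component of $\mathcal R$ is continuous and has modulus $\abs{z_n}$. For $p<\infty$ this implies that $\mathcal R$ is continuous on $\R\times\ell_0^{s+1/2,p}$, and the claim follows from Theorem~\ref{thm:bhf}. For $p=\infty$, the weak* topology and the $H^{-1}$ topology agree on bounded sets, where both are the topology of convergence of each Fourier coefficient. So weak* continuity follows from (i) and the continuity of $\Sc$ on $H_0^{-1}$. Continuity in norm with respect to $q$ follows from (iii), since $s>-1/2$.

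(iii) Let $s\ge-1/2$ and $z^0\in\ell_0^{s+1/2,p}$. The torus $\Tc_{z^0}$ is bounded in $\ell_0^{s+1/2,p}$ and compact in $\ell_0^{-1/2,2}$. By Proposition~\ref{compare}, $\Phi^{-1}$ is therefore analytic and uniformly bounded on the complex $\ell^{s+1/2,p}$-balls of some fixed radius around the points of $\Tc_{z^0}$. By admissibility, $\ell^{s+1/2,p}\subset\ell^{0,r}$ for some $2\le r<\infty$. So Theorem~\ref{freq}~(i) gives, for complex $z$ near $z^0$,
\[
 \sup_{\abs t\le T}\n{\mathcal R(t,z)-\mathcal R(t,z^0)}_{s+1/2,p}\le C\n{z-z^0}_{s+1/2,p}.
\]
Hence $z\mapsto\Phi^{-1}(\mathcal R(\cdot,z))$ is bounded near $z^0$ as a map into the space of bounded curves, and it is analytic for each fixed $t$. By Lemma~\ref{analytic} it is analytic. It maps real points into the closed subspace $\mathcal C_T^{s,p}$, which proves the first claim.

Now let $s<-1/2$, so that $p<\infty$. A given nonempty open set contains a finite gap potential $q^0$. Let $z^0=\Phi(q^0)$, let $I^0$ be its actions, and let $e_n$ be the $n$th unit vector. By Theorem~\ref{freq}~(ii), the functions $f_n(J)=\om_n^\star(I^0+nJe_n)/n$ are analytic and uniformly bounded on a fixed disc around $0$. By Theorem~\ref{freq}~(iii), $f_n'(0)\to-6$. So there is $c>0$ such that $f_n'\le-3$ on $[0,c]$ for all large $n$.

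For small $\ep>0$ put $x_n=\ep\w n^{-s-1/2}$. Then $x_n\to\infty$ and $x_n^2\le cn/2$. By the intermediate value theorem, for large $n$ there is $x_n'>x_n$ with $(x_n')^2\le x_n^2+\pi/(3\abs t)$ such that $t\om_n$ changes by $\pm\pi$ when $I_n$ moves from $x_n^2$ to $(x_n')^2$. Let $z$ and $z'$ arise from $z^0$ by setting the entries $\pm n$ equal to $x_n$ and $x_n'$, respectively. As $n\to\infty$,
\[
 \n{z-z'}_{s+1/2,p}\to0,\qquad\text{while}\qquad\n{\mathcal R(t,z)-\mathcal R(t,z')}_{s+1/2,p}\ge2\ep.
\]
The points $z,z'$ lie within $3\ep$ of $z^0$, and their images lie within $3\ep$ of the compact torus $\Tc_{z^0}$. Since $\Phi^{-1}$ is bi-Lipschitz on a neighborhood of this torus, the second claim follows.
\end{proof}

\begin{proof}[Proof of Remark~\ref{rem:time}]
The homeomorphism $\Phi$ maps the smooth functions onto the rapidly decaying sequences. Taking closures, we see that $\w n^sq_n\to0$ if and only if $\w n^{s+1/2}z_n\to0$. In that case $\mathcal R(\cdot,z)$ is norm continuous. Otherwise it is not, because $\om_n\to\infty$ and $\n{\mathcal R(\pi/\om_n,z)-z}_{s+1/2,\infty}\ge2\w n^{s+1/2}\abs{z_n}$.
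\end{proof}

\section{Proof of Theorem~\ref{thm:ip}}\label{s:ip}

By the monotonicity of the norms it suffices to treat the two cases
\begin{equation}\label{cases}
 p=1,\quad-\tfrac{13}{12}\le s<-1\qquad\text{and}\qquad2<p\le\infty,\quad s=-\tfrac12-\tfrac1p.
\end{equation}
We may assume that the $r_j$ are trigonometric polynomials of degree at most $d$. In both cases the sequence $(\w n^s)$ lies in $\ell^p$ and tends to zero. This has the following consequence.
\begin{enumerate}[label={\rm(D)}]
\item We have $\n f_{s,p}\le C\n f_\infty$. If a sequence of distributions has uniformly bounded Fourier coefficients, each of which tends to zero, then it tends to zero in the norm $\n\cdot_{s,p}$.
\end{enumerate}

\subsection{Asymptotics of finite gap potentials}

Let $q$ be a finite gap potential and $G_k=[\lm_k^-,\lm_k^+]$. On the gaps put
\[
 h(\lm)=\arcosh\frac{\abs{\Delta(\lm)}}2,\qquad w_k(\lm)=\abs{(\lm_k^+-\lm)(\lm_k^--\lm)}^{1/2}.
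\]
We recall from \cite{KP} the formulas that define $\Phi$. Each $G_k$ contains exactly one critical point $\dot\lm_k$ of $\Delta$, and
\begin{equation}\label{action}
 \abs{h'(\lm)}=\frac1{2\sqrt{\lm-\lm_0}}\prod_{l\ge1}\frac{\abs{\dot\lm_l-\lm}}{w_l(\lm)},\qquad I_k=\frac2\pi\int_{G_k}h\,\dd\lm.
\end{equation}
Let $\psi_n\,\dd\lm/\sqrt{\Delta^2-4}$ be the normalized differential, with period $2\pi\delta_{nk}$ around $G_k$. Its modulus on the gaps is the measure
\begin{equation}\label{nu}
 \dd\nu_n=\frac{\pi n}{\sqrt{\lm-\lm_0}\,w_n(\lm)}\prod_{l\ne n}\frac{\abs{\varsigma_l^n-\lm}}{w_l(\lm)}\,\dd\lm,\qquad\text{where }\varsigma_l^n\in G_l.
\end{equation}
Up to sign, the argument of $z_n$ is the sum over $k$ of the integrals of this differential from $\lm_k^-$ to the $k$th Dirichlet eigenvalue, which lies in $G_k$. Thus, if $\gm_n>0$ and $\lm_n^-$ is a Dirichlet eigenvalue,
\begin{equation}\label{angle}
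 \abs[\big]{z_n/\abs{z_n}-1}\le\sum_{k\ne n}\nu_n(G_k).
\end{equation}
Translations are generated by the Hamiltonian $\frac12\int_\T q^2=\sum_n2\pi nI_n$, so $z_n(q(\cdot+x))=\e^{2\pi\ii nx}z_n(q)$. Finally, by \cite{KM2}, $\om_n^\star=-12\sum_kk\Omega_{nk}^{(2)}$, where $\Omega_{nk}^{(2)}$ is the integral of $h^2\psi_n\,\dd\lm/\sqrt{\Delta^2-4}$ along the two sides of $G_k$. For $\gm_n>0$ this gives
\begin{equation}\label{omega}
 \abs[\Big]{\om_n^\star+24n\int_{G_n}h^2\,\dd\nu_n}\le24\sum_{k\ne n}k\int_{G_k}h^2\,\dd\nu_n.
\end{equation}

For a finitely supported real sequence $z$ put $v=M^{-1}(\Phi^{-1}(z))$. Its linear approximation is the real trigonometric polynomial $\zeta$ with coefficients
\begin{equation}\label{zeta}
 \zeta_n=-\ii\sgn(n)z_n/\sqrt{2\pi\abs n}.
\end{equation}

\begin{lem}\label{small}
There are absolute constants $\delta_1,C>0$ such that if $\n\zeta_3\le\delta_1$, then $\n V_3\le\delta_0(1)$ and the following holds for $n\ge1$, with $\eta_n=\rho_n(v)^{1/12}+\sum_{k\ge1}\abs{\zeta_k}/\w{n-k}$.
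\begin{enumerate}
\item $\n v_{\sg,r}\le C\n\zeta_{\sg,r}$ for $-1/12\le\sg\le1/2$ and $1\le r\le\infty$. In particular, $\eta_n\le C\n\zeta_3^{1/12}$.
\item $\abs{v_n-\zeta_n}\le C\eta_n\abs{\zeta_n}+(AV)_n$.
\item $\abs{\om_n^\star+6I_n}\le C\eta_n\sup_kI_k$ if $z_n\ne0$.
\end{enumerate}
\end{lem}

\begin{proof}
Assume first that $\n v_3\le\delta$ for a small absolute constant $\delta\le\delta_0(1)$. Then Lemmas~\ref{majorant} and~\ref{gaps} apply to all $n$, with $R=1$. By \eqref{gV}, $\n g_3\le C\delta$, so
\[
 \eta_n'\coloneqq\ep_n+\sum_{k\ge1}g_k/\w{n-k}\le C\delta^{1/12}.
\]
By \eqref{mupm}, $\sqrt{\lm-\lm_0}=\pi k(1+O(\ep_k))$ on $G_k$, $\gm_k=2\pi kg_k(1+O(\ep_k))$, and $\operatorname{dist}(G_l,G_k)\ge\abs{l^2-k^2}$. For $\lm\in G_k$ and $l\ne k$, the logarithm of the $l$th factor in \eqref{action} or \eqref{nu} is therefore $O(\gm_l/\abs{l^2-k^2})=O(g_l/\abs{l-k})$. So the product of these factors is $1+O(\eta_k')$.

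On an open gap $G_k$ we thus have $2\pi kh'=(1+O(\eta_k'))(\dot\lm_k-\lm)/w_k$. Let $\tau_k$ be the midpoint of $G_k$. Since $w_k'=(\tau_k-\lm)/w_k$ and $\int_{G_k}\dd\lm/w_k=\pi$,
\[
 2\pi kh(\lm)=w_k(\lm)+(\dot\lm_k-\tau_k)\int_{\lm_k^-}^\lm\frac{\dd\lm'}{w_k(\lm')}+O(\eta_k'\gm_k).
\]
Setting $\lm=\lm_k^+$ shows that $\dot\lm_k-\tau_k=O(\eta_k'\gm_k)$. Hence $2\pi kh=w_k+O(\eta_k'\gm_k)$. As $\int_{G_k}w_k\,\dd\lm=\pi\gm_k^2/8$, we obtain
\begin{equation}\label{Ig}
 I_k=\frac{\gm_k^2}{8\pi k}(1+O(\eta_k')),\qquad\abs{\zeta_k}=\frac{g_k}2(1+O(\eta_k')).
\end{equation}
So $\eta_n'$ and $\eta_n$ are comparable, and $V\le3\abs\zeta+AV$ by \eqref{gV}. Now (i) follows from Lemmas~\ref{majorant} and~\ref{neumann}.

In the same way, \eqref{nu} gives
\begin{equation}\label{nuest}
 \dd\nu_n=(1+O(\eta_n))\frac{\dd\lm}{w_n}\ \text{ on }G_n,\qquad
 \nu_n(G_k)\le\frac{Cn\gm_k}{k\abs{n^2-k^2}}\le\frac{C\abs{\zeta_k}}{\abs{n-k}},\quad k\ne n.
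\end{equation}
Thus $24n\int_{G_n}h^2\,\dd\nu_n=\frac{3\gm_n^2}{4\pi n}(1+O(\eta_n))=6I_n(1+O(\eta_n))$. Since $kh^2\le CI_k$ on $G_k$, \eqref{omega} yields (iii).

To prove (ii), let $b=b_n(\mu^-)$. By Lemma~\ref{majorant}~(i) it suffices to show that $\abs{b-\ii\zeta_n}\le C\eta_n\abs{\zeta_n}$. By Lemma~\ref{gaps} and \eqref{Ig}, $\abs b=\abs{\zeta_n}(1+O(\eta_n))$. It remains to compare the arguments when $\gm_n>0$. At $\mu^-$ the kernel of \eqref{matrix} is spanned by $(b/\abs b,-1)$. By \eqref{efn}, $\lm_n^-$ has an eigenfunction which, uniformly in $x$, is of the form
\[
 f(x)=\frac b{\abs b}\e^{\ii\pi nx}-\e^{-\ii\pi nx}+O(\ep_n).
\]
It is a multiple of a real function and is orthogonal to the positive ground state, so it has a zero $x_0$. There $\e^{2\pi\ii nx_0}b/\abs b=1+O(\ep_n)$. On the other hand, $\lm_n^-$ is a Dirichlet eigenvalue of $q(\cdot+x_0)$, so $\e^{2\pi\ii nx_0}z_n/\abs{z_n}=1+O(\eta_n)$ by \eqref{angle} and \eqref{nuest}. Since $\ii\zeta_n$ is a positive multiple of $z_n$, (ii) follows.

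It remains to justify the assumption $\n v_3\le\delta$. Along the path $\tau z$, $0\le\tau\le1$, the number $\n v_3$ is continuous and starts at zero. As long as it is at most $\delta$, it is at most $C\delta_1$ by (i). So it never reaches $\delta$ if $C\delta_1<\delta$.
\end{proof}

The flow preserves $\abs{\zeta_n}$, so the lemma applies at all times if it applies at one.

\subsection{The case $p=1$}

Here $\sg=s+1\in[-1/12,0)$. We use modes with large actions, whose frequencies can be adjusted by small relative changes of the amplitudes.

For small $\theta>0$ the numbers $\e^{\ii\theta t_j}$ are distinct. Solving a Vandermonde system, we write the Fourier coefficients of $r_j$ as
\[
 (r_j)_l=\sum_{k=1}^mc_{lk}\e^{\ii k\theta t_j},\qquad1\le l\le d,\quad1\le j\le m.
\]
In this subsection constants may depend on $d$, $m$, and the $c_{lk}$. Let $P>2d$ and $N\ge P^2$ be large integers. For each $(l,k)$ with $c_{lk}\ne0$ choose $P$ pairs $(n,n+l)$, in such a way that the first entries of all pairs are distinct elements of $\{N+P,N+2P,\dots,N+dmP^2\}$. On each such pair put
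\[
 \zeta_n^\circ=(2P)^{-1/2},\qquad\zeta_{n+l}^\circ=c_{lk}(2P)^{-1/2},
\]
and put $\zeta_n^\circ=0$ for all other $n\ge1$. Let $I_n^\circ=2\pi n\abs{\zeta_n^\circ}^2$ and $\kappa=P^{-1/100}$. Consider all real $\zeta$ which have the same support and the same arguments as $\zeta^\circ$, and whose actions lie in the box $\abs{I_n-I_n^\circ}\le\kappa I_n^\circ$. They satisfy
\[
 \n\zeta_2\le C,\qquad\n\zeta_3\le CP^{-1/6},\qquad\n\zeta_{\sg,1}\le CP^{1/2}N^\sg,
\]
and all their nonzero actions are comparable to $N/P$. For large $P$, Lemma~\ref{small} gives on the support
\[
 \abs{\om_n^\star+6I_n}\le CP^{-1/72}I_n^\circ\le\kappa I_n^\circ.
\]
Thus $\mp(\om_n^\star+6I_n^\circ)\ge5\kappa I_n^\circ$ on the face $I_n=(1\pm\kappa)I_n^\circ$. By the Poincar\'e-Miranda theorem, the frequencies on the support can be given any values with $\abs{\om_n^\star+6I_n^\circ}\le\kappa I_n^\circ$ simultaneously.

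For fixed $P$ the lengths of these intervals tend to infinity with $N$. The function $\om\mapsto(\e^{\ii\om t_j})_{j}$ is almost periodic, so on every sufficiently long interval it comes within $1/P$ of any given one of its values. Hence for each large $P$ we can choose $N$ and $\zeta$ such that $\n\zeta_{\sg,1}\le1/P$ and, for every pair belonging to $(l,k)$ and every $j$,
\[
 \abs{\e^{\ii\om_nt_j}-1}\le1/P,\qquad\abs{\e^{\ii\om_{n+l}t_j}-\e^{\ii k\theta t_j}}\le1/P.
\]

Let $u(t)=M(v(t))$ be the corresponding solution, and let $P\to\infty$. For fixed $l\ge1$ and large $P$, two points of the support at distance $l$ form one of our pairs. Therefore
\[
 (\zeta(t_j)^2)_l=2\sum_{n\ge1}\zeta_{n+l}\overline{\zeta_n}\,\e^{\ii(\om_{n+l}-\om_n)t_j}\to(r_j)_l.
\]
By Lemmas~\ref{small} and~\ref{majorant}, $\n{v(t_j)-\zeta(t_j)}_2\to0$ and $\n{v(t_j)}_{\sg,1}\to0$. The second limit gives $\n{\partial_xv(t_j)}_{s,1}\to0$. The first shows that the Fourier coefficients of $v(t_j)^2$ are uniformly bounded and, for $l\ne0$, converge to $(r_j)_l$. By (D), $\n{u(t_j)-r_j}_{s,1}\to0$. This proves Theorem~\ref{thm:ip} in the first case of \eqref{cases}.

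\subsection{The case $p>2$}

Now $s=-1/2-1/p$, and we use modes with bounded actions. For a finitely supported real $z$, let $\zeta^z(t)$ be the trigonometric polynomial associated by \eqref{zeta} with the real sequence
\begin{equation}\label{model}
 \e^{\ii t((2\pi n)^3-6\abs{z_n}^2)}z_n,\qquad n\ge1.
\end{equation}
Let $U(z)$ be the $m$-tuple $(M(\zeta^z(t_j)))_{1\le j\le m}$. The norm $\n\cdot$ of a tuple is the largest $\n\cdot_{s,p}$-norm of its entries. Let $\mathcal Z(B,N)$ be the set of finitely supported real $z$ with $\n z_\infty\le B$ and $z_n=0$ for $\abs n<N$.

\begin{lem}\label{approx}
For every $B>0$,
\[
 \lim_{N\to\infty}\ \sup_{z\in\mathcal Z(B,N)}\n[\big]{\big(\Sc(t_j,\Phi^{-1}(z))\big)_j-U(z)}=0.
\]
\end{lem}

\begin{proof}
Constants may depend on $B$ and the $t_j$. Since $\n\zeta_3\le CN^{-1/6}$, Lemma~\ref{small} applies for large $N$. Write $\Sc(t_j,\Phi^{-1}(z))=M(v)$. By Lemma~\ref{small}~(i), $\n v_{1/2,\infty}\le C$ and $\n v_\infty\le CN^{-1/2}$. Hence $\rho_n(v)\le Cn^{-1/2}$ and $\eta_n\le Cn^{-1/24}$. Lemma~\ref{majorant}~(ii), with $\Gc=\{n\}$ and the space $\ell^{1/2,\infty}$, gives $(AV)_n\le Cn^{-1/2-1/12}$. By Lemma~\ref{small}~(ii) and (iii), the difference $e=v-\zeta^z(t_j)$ therefore satisfies
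\[
 \abs{e_n}\le C\min(\abs n^{-13/24},N^{-1/2}),\qquad\text{so}\qquad\n e_{25/48,\infty}\le CN^{-1/52}.
\]
Fix $48/25<r<2$, with conjugate exponent $r'>2$. By (D) and H\"older's inequality,
\[
 \n{M(v)-M(\zeta^z(t_j))}_{s,p}\le C\n e_{1/2-1/p,p}+C\n e_r\n{v+\zeta^z(t_j)}_{r'}\le C\n e_{25/48,\infty}.\qedhere
\]
\end{proof}

Call a tuple $\mathbf r$ \emph{$(B,\ep)$-attainable} if for every $N$ there is $z\in\mathcal Z(B,N)$ with $\n{U(z)-\mathbf r}<\ep$. By Lemma~\ref{approx} it suffices to show that for every $\ep>0$ the tuple $(r_1,\dots,r_m)$ is $(B,\ep)$-attainable for some $B$.

If $z$ is fixed and $z'\in\mathcal Z(B,N')$ with $N'$ large, then $\zeta^{z+z'}=\zeta^z+\zeta^{z'}$, and by (D)
\begin{equation}\label{super}
 \n{U(z+z')-U(z)-U(z')}\le C\n{\zeta^z}_1\n{\zeta^{z'}}_\infty\le C_zB/\sqrt{N'}.
\end{equation}
In particular, the sum of a $(B,\ep)$-attainable and a $(B,\ep')$-attainable tuple is $(B,\ep+\ep')$-attainable.

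The Airy flow has period $1/(4\pi^2)$, and times which differ by a rational multiple of this period must be treated together. Write $t_i\sim t_j$ if $4\pi^2(t_i-t_j)$ is rational, and let $K_0\ge1$ be a common denominator of these rational numbers. For $l\ge1$, $\tau\in\{t_1,\dots,t_m\}$, $c\in\C$, and $\theta\in\R$, let $E(l,\tau,c,\theta)$ be the tuple whose $j$th entry is
\[
 2\operatorname{Re}\big(c\,\e^{\ii((2\pi l)^3-\theta)(t_j-\tau)}\e^{2\pi\ii lx}\big)\quad\text{if }t_j\sim\tau,\qquad0\quad\text{otherwise}.
\]

\begin{lem}\label{train}
Let $l$ and $\tau$ be as above, $\alpha,\beta\in\C$, and $\Lambda,\ep>0$. For every $N$ there are $z^\alpha\in\mathcal Z(\abs\alpha,N)$ and $z^\beta\in\mathcal Z(\abs\beta,N)$ with disjoint supports such that
\[
 \n[\big]{U(z^\alpha+z^\beta)-Y^\alpha-Y^\beta-E\big(l,\tau,\Lambda\bar\alpha\beta/\pi,\,6\abs\beta^2-6\abs\alpha^2\big)}<\ep.
\]
Here all nonzero entries of $z^\alpha$ have modulus $\abs\alpha$, and the tuple $Y^\alpha=(\partial_x\zeta^{z^\alpha}(t_j))_j$ satisfies $\n{Y^\alpha}\le C\abs\alpha\Lambda^{1/p}$ with an absolute constant $C$. The same holds for $\beta$.
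\end{lem}

\begin{proof}
We may increase $N$. Let $K>2l$ be a multiple of $K_0$, and let $\mathcal N=K\Z\cap[N,\e^{K\Lambda}N]$. For fixed $K$, $\sum_{n\in\mathcal N}1/n\to\Lambda$ as $N\to\infty$. Let $z^\alpha$ and $z^\beta$ be supported on $\pm\mathcal N$ and $\pm(\mathcal N+l)$, and choose them so that at time $\tau$ the sequences \eqref{model} equal $\alpha$ on $\mathcal N$ and $\beta$ on $\mathcal N+l$. The bounds for $Y^\alpha$ and $Y^\beta$ hold for large $N$, because $\w n^sn^{1/2}\le n^{-1/p}$.

Let $z=z^\alpha+z^\beta$ and $\theta=6\abs\beta^2-6\abs\alpha^2$. The $l$th Fourier coefficient of $\zeta^z(t_j)^2$ is
\[
 \frac{\bar\alpha\beta}\pi\,\e^{\ii((2\pi l)^3-\theta)(t_j-\tau)}\sum_{n\in\mathcal N}\frac{\exp\big(2\pi\ii\cdot4\pi^2(t_j-\tau)\cdot3ln(n+l)\big)}{\sqrt{n(n+l)}}.
\]
If $t_j\sim\tau$, the exponentials equal $1$ and the sum tends to $\Lambda$ as $N\to\infty$. Otherwise the phase is a quadratic polynomial in $n/K$ with irrational leading coefficient. Then the sum tends to zero, by Weyl's equidistribution theorem and summation by parts. The coefficients of $\zeta^z(t_j)^2$ with index $0<\abs k<K-l$, $k\ne\pm l$, vanish. For large $N$ all coefficients are bounded by $\n{\zeta^z}_2^2\le(\abs\alpha^2+\abs\beta^2)\Lambda$. In view of (D), the claim follows by choosing first $K$ and then $N$ large.
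\end{proof}

We complete the proof in three steps. In the first two we may assume $c\ne0$.

\emph{Step 1. Every $E(l,\tau,c,0)$ is $(1,\ep)$-attainable for all $\ep>0$.}
Apply Lemma~\ref{train} with $\abs\alpha=\abs\beta\le1$ and $\Lambda\bar\alpha\beta/\pi=c$. Then
\[
 \n{Y^\alpha}+\n{Y^\beta}\le C\abs c^{1/p}\abs\alpha^{1-2/p},
\]
which tends to zero with $\alpha$ because $p>2$. By \eqref{super}, the claim extends to finite sums of such tuples.

\emph{Step 2. For $\beta>0$, every $E(l,\tau,c,6\beta^2)$ is $(B,C\beta)$-attainable for some $B$, with an absolute constant $C$.}
Choose $\alpha\in\C$ and $0<\Lambda\le1$ with
\[
 \abs\alpha\ge\max(1,\beta),\qquad6\abs\alpha^2\in8\pi^3K_0\Z,\qquad\Lambda\bar\alpha\beta/\pi=c.
\]
This is possible by taking $\abs\alpha$ large. Then $\e^{6\ii\abs\alpha^2(t_i-t_j)}=1$ whenever $t_i\sim t_j$. Given $N$, Lemma~\ref{train} with $\ep=\beta$ therefore provides $z\in\mathcal Z(\abs\alpha,N)$ with
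\[
 \n{U(z)-Y^\alpha-E(l,\tau,c,6\beta^2)}\le C\beta.
\]
The tuple $Y^\alpha$ need not be small. However, by the choice of $\alpha$, on each equivalence class of times its modes evolve with the Airy frequencies $(2\pi n)^3$. So $Y^\alpha$ is a finite sum of tuples $E(n,\tau',c',0)$, where $\tau'$ runs through representatives of the classes. By Step~1, for every $N'$ there is $z'\in\mathcal Z(1,N')$ with $\n{U(z')+Y^\alpha}<\beta$. For large $N'$ we have $z+z'\in\mathcal Z(\abs\alpha,N)$, and by \eqref{super}
\[
 \n{U(z+z')-E(l,\tau,c,6\beta^2)}<(C+2)\beta.
\]
Since $B=\abs\alpha$ does not depend on $N$, the claim follows.

\emph{Step 3.}
For all small $\beta>0$ the numbers $\e^{-6\ii\beta^2t_j}$ are distinct. Solve a Vandermonde system for each $l\le d$ and each equivalence class. This writes $(r_1,\dots,r_m)$ as a sum of at most $dm$ tuples $E(l,\tau,c,6k\beta^2)$ with $1\le k\le m$. By Step~2, applied with $\sqrt k\,\beta$ in place of $\beta$, the sum is $(B,Cdm^{3/2}\beta)$-attainable for some $B$. As $\beta$ is arbitrarily small, the proof of Theorem~\ref{thm:ip} is complete.\qed

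\appendix
\section{Auxiliaries}

\begin{lem}\label{neumann}
Let $A$ be a matrix with nonnegative entries and norm at most $1/2$ on both $\ell^2$ and $\ell^{\sg,p}$. If $x\in\ell^2$, $y\ge0$, and $0\le x\le y+Ax$, then $\n x_{\sg,p}\le2\n y_{\sg,p}$.
\end{lem}

\begin{proof}
By iteration, $x\le\sum_{k<K}A^ky+A^Kx$. The last term tends to zero in $\ell^2$, so $x\le\sum_{k\ge0}A^ky$.
\end{proof}

\begin{lem}\label{holder}
Let $W\colon\Z^m\to[0,\infty)$ satisfy $\n W_{\ell^3}\le a$ and $W(\mathbf j)\le b\prod_{l=1}^m\w{j_l}^2$. Then, with an absolute constant $c$,
\[
 \sum_{\mathbf j\in\Z^m}W(\mathbf j)\prod_{l=1}^m\w{j_l}^{-11/12}\le c^ma^{11/12}b^{1/12}.
\]
\end{lem}

\begin{proof}
Each term is at most $b^{1/12}W(\mathbf j)^{11/12}\prod_l\w{j_l}^{-3/4}$. H\"older's inequality with exponents $36/11$ and $36/25$ gives the claim with $c=(\sum_{j\in\Z}\w j^{-27/25})^{25/36}$.
\end{proof}

\begin{lem}\label{analytic}
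Let $f$ be a locally bounded map from an open subset of a complex Banach space into a complex Banach space $Y$. Let $\mathcal L\subset Y^*$ satisfy $\n y=\sup_{\varphi\in\mathcal L}\abs{\varphi(y)}$ for all $y\in Y$. If $\varphi\circ f$ is analytic for every $\varphi\in\mathcal L$, then $f$ is analytic.
\end{lem}

\begin{proof}
This is standard. Cauchy's estimates bound the first two derivatives of $\varphi\circ f$ locally, uniformly in $\varphi\in\mathcal L$. Hence $f$ is continuous and its difference quotients along complex lines are Cauchy in $Y$.
\end{proof}

For $Y=\ell^{s,p}$, $1\le p\le\infty$, we take for $\mathcal L$ the finitely supported functionals of norm one. For bounded curves in $\ell^{s,p}$ we compose these with evaluation at a fixed time.

\end{document}
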